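\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}

\begin{document}
\title{Block-diagonalization of Hamiltonians with unbounded many-body interactions on arbitrary hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a sum of gapped on-site Hamiltonians, perturbed by relatively form-bounded interactions $V_X$ attached to arbitrary sets $X$ of sites. No lattice, metric or bound on $|X|$ is assumed. We prove that the ground state is unique and uniformly gapped if the total strength of the interactions at each site, weighted by $|X|^3$, is below an explicit absolute constant. Every excitation energy then changes by a factor close to one. The earlier gap theorems without geometry that we know of require bounded interactions and an exponential weight in $|X|$.

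The proof is a Lie-Schwinger iteration in which the interactions enter in order of increasing size. Two random decompositions control the supports of the effective potentials. No expansion that converges for complex couplings can give the result. Whether the exponent $3$ can be lowered remains open.
\end{abstract}

\section{Introduction}

Del Vecchio, Fr\"ohlich and Pizzo \cite{DFP} considered a sum of gapped on-site Hamiltonians on a box in $\mathbb Z^d$, perturbed by form-bounded interactions of finite range. They proved that the ground state is unique, with a gap of at least $\frac12$, if the coupling is below a threshold that depends on the dimension and on the range. The purpose of this paper is to remove the lattice from their theorem. An interaction may couple any set of sites, and its strength need only decay like a power of the \emph{number} of sites involved.

Earlier results fall into two groups. Those in the first group use the geometry of the lattice. Yarotsky \cite{Y} treated form-bounded interactions of finite range by a cluster expansion, and \cite{DFP} gives a different proof, building on \cite{FP,DFPR1,DFPR3}. For bounded interactions, the stability theorems of \cite{BHM,MZ,NSY} allow infinite range, provided the interactions decay in the diameter of their support.

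Those in the second group need little or no geometry, but concern bounded interactions. Bravyi, DiVincenzo and Loss \cite{BDL} treat two-qubit interactions on any graph, with a threshold inversely proportional to the maximal degree. The result closest to ours is due to Yin and Lucas \cite{YL}. They allow arbitrary supports, if a norm of the type $\max_i\sum_{X\ni i}e^{\kappa|X|}\|V_X\|$ is small, for a suitable constant $\kappa>0$. Exponential weights are also assumed in \cite{DKLOR,MM}. The last three papers cover stabilizer codes, which we do not consider.

We replace $e^{\kappa|X|}$ by $|X|^3$, and the operator norm by a form bound. The first change is a qualitative one. In classical statistical mechanics, analyticity of the free energy can fail without exponential weights \cite{DM}. The ground-state energy behaves in the same way (Proposition \ref{limits}\,(c)), so the proof has to use self-adjointness.

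Our framework is the local Lie-Schwinger conjugation of \cite{DFFR,FP}, with the weighted operator norms of \cite{DFPR1,DFP}. As in \cite{BHM,DS,ADHH,YL}, all local terms are rotated at once, and the estimates use exponential weights with decreasing rates. We let the interactions enter scale by scale, as in Moser's treatment of finitely differentiable KAM problems \cite{Mo}. Two further ingredients are needed.
\begin{itemize}
\item A generator with large support meets many block-diagonal terms. We write the sum of these terms as an average over families with \emph{disjoint} supports, obtained by the deletion method of probabilistic combinatorics \cite{AS}. The resulting commutator bound does not grow with the size of the generator.
\item An interaction on $k$ sites must be conjugated by all the unitaries built earlier. Bounding the Lie series term by term costs a factor $e^{ck}$. We write the relevant unitary as the exact average of a product of $\mathcal O(k^2)$ local factors, which costs only a constant. This is a continuous-time version of the random decomposition of Wan, Berta and Campbell \cite{WBC}, who introduced it for phase estimation.
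\end{itemize}

\subsection{Ultralocal Hamiltonians on an arbitrary finite set}

Let $\Lambda$ be a finite set. Each site $i\in\Lambda$ carries a separable Hilbert space $\mathcal H_i$, a unit vector $\Omega_i$, and a possibly unbounded self-adjoint operator $H_i$ with
\begin{equation}\label{gap}
H_i\Omega_i=0,\qquad H_i\ge1\ \text{ on }\ \Omega_i^\perp .
\end{equation}
For $X\subseteq\Lambda$ put $\mathcal H_X=\bigotimes_{i\in X}\mathcal H_i$, $\Omega_X=\bigotimes_{i\in X}\Omega_i$ and
\[
H^0_X=\sum_{i\in X}H_i,\qquad H^0=H^0_\Lambda,\qquad T_X=(H^0_X+1)^{1/2}.
\]
For each nonempty $X$, let $V_X$ be a symmetric quadratic form on $D(T_X)\subseteq\mathcal H_X$, possibly zero, such that
\begin{equation}\label{form}
|\langle\phi,V_X\phi\rangle|\le a_X\Big\langle\phi,\Big(1+\frac{H^0_X}{|X|}\Big)\phi\Big\rangle .
\end{equation}
We measure the perturbation by
\begin{equation}\label{eps}
\eps:=\max_{i\in\Lambda}\sum_{X\ni i}|X|^3\,a_X .
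\end{equation}
The form $\sum_XV_X$ has relative bound at most $\eps$ with respect to $H^0$. For $\eps<1$, the KLMN theorem therefore defines a self-adjoint operator
\[
K:=H^0+\sum_XV_X .
\]
The weighted norm used in \cite{DFP} is
\begin{equation}\label{wnorm}
\|V_X\|_X:=\|T_X^{-1}V_XT_X^{-1}\| .
\end{equation}
Condition (\ref{form}) holds with $a_X=|X|\,\|V_X\|_X$. For bounded $V_X$ it also holds with $a_X=\|V_X\|$.

\subsection{Main result}

Let $\lambda_0(A)\le\lambda_1(A)\le\dots$ denote the min-max values of $A$. The following statement is proved as Theorem \ref{main}.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (\ref{gap}), (\ref{form}) and $\eps\le2^{-17}$. Then:}
\begin{itemize}
\item[(i)] \emph{$K$ has a unique ground state, and the gap above it is at least $1-500\,\eps$;}
\item[(ii)] \emph{$(1-500\,\eps)\,\lambda_m(H^0)\le\lambda_m(K)-\lambda_0(K)\le(1+500\,\eps)\,\lambda_m(H^0)$ for every $m$.}
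\end{itemize}

In terms of (\ref{wnorm}), it suffices that $\max_i\sum_{X\ni i}|X|^4\|V_X\|_X\le2^{-17}$. This contains the theorem of \cite{DFP}. For nearest-neighbour interactions $tV_X$ on $\mathbb Z^d$, normalized by $\|V_X\|_X\le\frac12$ as in that paper, we have $\eps\le16\,d\,|t|$. Their threshold can thus be taken to be
\begin{equation}\label{td}
t_d=2^{-21}/d .
\end{equation}
The theorem also covers $\phi^4$ oscillators coupled by $\sum t_{ij}x_ix_j$ whenever $\max_i\sum_j|t_{ij}|$ is small. This includes all summable power laws and mean-field couplings. To these one may add bounded $k$-body terms on arbitrary sets, for all $k$ at once, with total norm $ck^{-5}$ per site for a small constant $c$.

The next proposition, proved in Appendix \ref{appB}, shows what cannot be improved.

\begin{prop}\label{limits}
\begin{itemize}
\item[(a)] Let $w(k)>0$ satisfy $w(k)/k\to0$. There are systems with a degenerate ground state for which $\max_i\sum_{X\ni i}w(|X|)\|V_X\|_X$ is arbitrarily small.
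\item[(b)] The threshold (\ref{td}) cannot be raised above $1/(2d)$.
\item[(c)] Fix $\beta,r>0$. For $n$ qubits with $H_i=\frac12(1-\sigma^z_i)$, consider the ground-state energy of $H^0+z\sum_i\sigma^x_i+\zeta n^{-\beta}\prod_i\sigma^z_i$ at small real $z,\zeta$. For large $n$, it has no analytic continuation to $|z|,|\zeta|<r$.
\end{itemize}
\end{prop}

For the norm (\ref{wnorm}), the critical weight is therefore of polynomial size, with an exponent between $1$ and $4$. We have not determined this exponent. The best possible statement would be the theorem with no factor $|X|^3$ in (\ref{eps}), and we can neither prove nor disprove it.

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{alg} defines the algorithm and explains how it yields a gap. Section \ref{control} contains the inductive bound on the effective potentials and the proof of the main theorem. The lemmas used there are proved in Section \ref{tech}. Appendix \ref{appA} reduces the problem to finite dimensions.

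\medskip\noindent
\textbf{Notation.}

\noindent 1) The letters $X,Y,Z$ denote nonempty subsets of $\Lambda$, and $X\sim Y$ means $X\cap Y\ne\emptyset$. An operator on $\mathcal H_Y$ is identified with its extension by the identity, and is said to be supported in $Y$.

\noindent 2) We put $P^{(-)}_Y=|\Omega_Y\rangle\langle\Omega_Y|$ and $P^{(+)}_Y=1-P^{(-)}_Y$. By (\ref{gap}), $P^{(+)}_Y\le H^0_Y$.

\noindent 3) Inequalities between vectors or matrices indexed by $\Lambda$ hold entry by entry. For such a vector, $p(Y)=\sum_{i\in Y}p(i)$. The symbol $\|\cdot\|_\infty$ denotes the largest entry of a nonnegative vector, or the largest row sum of a nonnegative matrix.

\section{The Block-Diagonalization Algorithm}\label{alg}

By Appendix \ref{appA}, we may assume that every $\mathcal H_i$ is finite-dimensional. We do so in Sections \ref{alg}--\ref{tech}. No constant in the estimates depends on the dimensions.

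\subsection{Potentials and generators}

For $A$ supported in $Y$ we use two norms,
\[
\|A\|_Y=\|T_Y^{-1}AT_Y^{-1}\|,\qquad |A|_Y=\|T_YA\| .
\]
Note that $\|A\|\le|A|_Y$, and that $\|A\|_{Y'}\le\|A\|_Y$ for $Y'\supseteq Y$.

\begin{lem}\label{basic}
Let $A$ be supported in $Y$, and let $S=-S^*$ be supported in $Z$. Then
\[
\|[A,S]\|_{Y\cup Z}\le2\|A\|_Y|S|_Z,\qquad |[A,S]|_{Y\cup Z}\le2|A|_Y|S|_Z .
\]
\end{lem}

\begin{proof}
Put $Y'=Y\cup Z$. For any $B$ supported in $Z$,
\[
\|T_{Y'}B\phi\|^2=\|T_ZB\phi\|^2+\|B(H^0_{Y'\setminus Z})^{1/2}\phi\|^2\le|B|_Z^2\,\|T_{Y'\setminus Z}\phi\|^2 .
\]
Hence $T_{Y'}ST_{Y'}^{-1}$ and its adjoint have norm at most $|S|_Z$, which gives the first bound. Since $Y'\setminus Z\subseteq Y$, the same inequality gives $|SA|_{Y'}\le|S|_Z|A|_Y$. The product $AS$ is treated symmetrically.
\end{proof}

A \emph{potential} is a family $W=(W_Y)$ of self-adjoint operators, with $W_Y$ supported in $Y$. A \emph{generator} is such a family $S=(S_Y)$ of anti-self-adjoint operators. The same letter denotes a family and its sum. For $\mu>0$ we associate with a potential a vector and a symmetric matrix,
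\[
\rho_\mu(W)(i)=\sum_{Y\ni i}e^{\mu|Y|}\|W_Y\|_Y,\qquad
\Gamma_\mu(W)_{ij}=\sum_{Y\ni i,j}e^{\mu|Y|/2}\|W_Y\|_Y .
\]
For a generator, $\rho_\mu(S)$ and $\Gamma_\mu(S)$ are defined in the same way with $|S_Y|_Y$. Since $x\le\mu^{-1}e^{\mu x/2}$, in both cases
\begin{equation}\label{rows}
\sum_j\Gamma_\mu(\cdot)_{ij}=\sum_{Y\ni i}|Y|e^{\mu|Y|/2}(\text{norm of the term on }Y)\le\mu^{-1}\rho_\mu(\cdot)(i).
\end{equation}

\subsection{Transformed Hamiltonians}

For $n\ge0$ put $\mu_n=4^{-n}$ and $\mathcal X_n=\{X:2^{n-1}<|X|\le2^n\}$, and define
\[
V^{n}=\sum_{X\in\mathcal X_n}V_X,\qquad v_n(i)=\sum_{X\in\mathcal X_n,\ X\ni i}a_X .
\]
Superscripts on potentials and generators label the step. By (\ref{eps}),
\begin{equation}\label{vsum}
\sum_{n\ge0}8^nv_n\le8\eps .
\end{equation}
We shall construct generators $S^n$, unitaries $U_0=1$ and $U_{n+1}=U_ne^{S^n}$, real numbers $E_n$, and potentials $D^n,R^n$ such that
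\begin{equation}\label{eff}
U_n^*\,(H^0+V^0+\dots+V^n)\,U_n=E_n+H^0+D^{<n}+R^n,\qquad D^{<n}:=\sum_{m<n}D^m .
\end{equation}
The terms of $D^n$ satisfy $D^n_Y=P^{(+)}_YD^n_YP^{(+)}_Y$ and are never changed afterwards. The remainder $R^n$ will tend to zero.

\subsection{Definition and consistency of the algorithm}

\begin{defn}\label{defalg}
Let $E_0=0$ and $R^0=(V_X)_{|X|=1}$. Given $R^n$, put for each $Y$
\[
e_Y=\langle\Omega_Y,R^n_Y\Omega_Y\rangle,\qquad w_Y=P^{(+)}_YR^n_Y\Omega_Y,\qquad u_Y=-(H^0_Y)^{-1}w_Y,
\]
where the inverse is taken on $\Omega_Y^\perp$. Define
\begin{gather*}
O^n_Y=|w_Y\rangle\langle\Omega_Y|+|\Omega_Y\rangle\langle w_Y|,\qquad
S^n_Y=|u_Y\rangle\langle\Omega_Y|-|\Omega_Y\rangle\langle u_Y|,\\
D^n_Y=P^{(+)}_Y(R^n_Y-e_Y)P^{(+)}_Y,\qquad E_{n+1}=E_n+\sum_Ye_Y .
\end{gather*}
Let $R^{n+1}$ be a potential whose sum is
\begin{equation}\label{next}
\int_0^1e^{-sS^n}\Big([D^{<n},S^n]+[R^n-(1-s)O^n,S^n]\Big)e^{sS^n}\,ds\;+\;U_{n+1}^*V^{n+1}U_{n+1}.
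\end{equation}
The splitting of (\ref{next}) into local terms is chosen in the proof of Theorem \ref{norms}.
\end{defn}

To verify (\ref{eff}), note that $R^n_Y=e_Y+O^n_Y+D^n_Y$ and $[H^0,S^n_Y]=-O^n_Y$. Dropping the index $n$ from $R,O,S$, we obtain
\begin{align*}
e^{-S}(H^0+D^{<n}+R)e^{S}&=H^0+D^{<n}+R+\int_0^1e^{-sS}\big(-O+[D^{<n}+R,S]\big)e^{sS}\,ds,\\
\int_0^1e^{-sS}Oe^{sS}\,ds&=O+\int_0^1(1-s)\,e^{-sS}[O,S]e^{sS}\,ds .
\end{align*}
These two identities carry (\ref{eff}) from $n$ to $n+1$.

Both $|e_Y|$ and $\|T_Y^{-1}w_Y\|$ are at most $\|R^n_Y\|_Y$. Moreover $|S^n_Y|_Y=\|T_Yu_Y\|$, and $T_Y^2(H^0_Y)^{-1}\le2$ on $\Omega_Y^\perp$. Therefore
\begin{equation}\label{parts}
\|O^n_Y\|_Y\le\|R^n_Y\|_Y,\qquad\|D^n_Y\|_Y\le2\|R^n_Y\|_Y,\qquad|S^n_Y|_Y\le2\|R^n_Y\|_Y .
\end{equation}

\subsection{Gap of the block-diagonal part: main argument}

If $A=A^*=P^{(+)}_YAP^{(+)}_Y$ is supported in $Y$, then
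\begin{equation}\label{rel}
\pm A\le\|A\|_Y\,P^{(+)}_Y(H^0_Y+1)\le2\|A\|_Y\,H^0_Y .
\end{equation}
Write $r_n=\rho_{\mu_n}(R^n)$. Summing (\ref{rel}) and using (\ref{parts}) gives
\begin{equation}\label{Dbound}
\pm D^{<n}\le4\,\Big\|\sum_{m<n}r_m\Big\|_\infty H^0 .
\end{equation}
It thus remains to bound the vectors $r_n$.

\section{Control of the weighted norms}\label{control}

\begin{thm}\label{norms}
Let $0<\eps\le2^{-17}$ and $\eta=125\,\eps$, so that $\eta<10^{-3}$. The potentials $R^n$ can be chosen so that, for all $n$,
\begin{equation}\label{ind}
\sum_{m\le n}4^mr_m\le\eta .
\end{equation}
\end{thm}

\begin{proof}
We have $r_0\le e\,v_0\le e\,\eps$, so (\ref{ind}) holds for $n=0$. Assume it for some $n$. Then $r_m\le\eta\mu_m$ for $m\le n$. Define the symmetric matrices
\[
\Gamma^n=\sum_{m\le n}\Gamma_{\mu_m}(R^m),\qquad\sG_n=\sum_{l\ge0}(4\Gamma^n)^l .
\]
By (\ref{rows}), $\|\Gamma^n\|_\infty\le\eta$, and so $\|\sG_n\|_\infty\le(1-4\eta)^{-1}$. We estimate the parts of (\ref{next}) in turn.

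\smallskip\noindent
\emph{The commutator with $D^{<n}$.} By (\ref{parts}), $\Gamma_{\mu_n}(D^{<n})\le2\Gamma^n$ and $\rho_{\mu_n}(S^n)\le2r_n$. Lemma \ref{matching}, with $\gamma=2\eta$, writes $[D^{<n},S^n]$ as a potential with
\[
\rho_{\mu_n/2}\le(64\eta+32\Gamma^n)\,r_n .
\]

\noindent
\emph{The quadratic terms.} Both $R^n-(1-s)O^n$ and $S^n$ have $\rho_{\mu_n}\le2r_n\le2\eta\mu_n$. By Lemma \ref{comm}, their commutator is a potential with $\rho_{\mu_n/2}\le16\,\eta\,r_n$.

\smallskip\noindent
\emph{The conjugation by $e^{sS^n}$.} Apply Lemma \ref{conj} with $\mu=\mu_n$, $\nu=\mu_{n+1}$ and $\kappa=2\eta\mu_n$. Its matrix $\sM$ is at most $4\Gamma^n$, so $e^{\sM}\le\sG_n$. The integral in (\ref{next}) is therefore a potential with
\[
\rho_{\mu_{n+1}}\le\sA_nr_n,\qquad\sA_n:=\sG_n(80\eta+32\Gamma^n).
\]

\noindent
\emph{The new interactions.} The generators $S^0,\dots,S^n$ satisfy the hypotheses of Lemma \ref{dress} with $\Gamma=\Gamma^n$. Hence $U_{n+1}^*V^{n+1}U_{n+1}$ is a potential with
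\[
\rho_{\mu_{n+1}}\le2^{n+1}\sB_nv_{n+1},\qquad\sB_n:=7(1+30\,\Gamma^n\sG_n).
\]

Let $R^{n+1}$ be the sum of the last two potentials. The earlier remainders were chosen in the same way, and the matrices $\sA_m,\sB_m$ increase with $m$. Thus
\[
r_{m+1}\le\sA_nr_m+2^{m+1}\sB_nv_{m+1}\quad(m\le n),\qquad r_0\le\sB_nv_0 .
\]
Moreover $\|\sA_n\|_\infty\le113\,\eta$ and $\|\sB_n\|_\infty\le8$. With (\ref{vsum}) and (\ref{ind}) we conclude that
\[
\sum_{m\le n+1}4^mr_m\le4\sA_n\sum_{m\le n}4^mr_m+\sB_n\sum_m8^mv_m\le452\,\eta^2+64\,\eps\le(0.452+0.512)\,\eta .
\]
This is (\ref{ind}) for $n+1$.
\end{proof}

\begin{thm}\label{main}
Assume (\ref{gap}), (\ref{form}) and $\eps\le2^{-17}$. Then statements (i) and (ii) of the Introduction hold. If the spaces $\mathcal H_i$ are finite-dimensional, there are also a unitary $U$ and a number $E$ such that
\begin{equation}\label{final}
U^*KU=E+H^0+D,\qquad\pm D\le500\,\eps\,H^0 .
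\end{equation}
\end{thm}

\begin{proof}
We may assume $\eps>0$. Consider first the finite-dimensional case. Once $2^n\ge|\Lambda|$, the left side of (\ref{eff}) is $U_n^*KU_n$. By Theorem \ref{norms},
\[
\|R^n\|\le\|H^0+1\|\,|\Lambda|\,\eta\,4^{-n}.
\]
By (\ref{parts}), similar bounds hold for $S^n$, $D^n$ and $E_{n+1}-E_n$. Hence $U_n$, $D^{<n}$ and $E_n$ converge, and $R^n\to0$. Now (\ref{final}) follows from (\ref{eff}) and (\ref{Dbound}), because $4\eta=500\,\eps$.

The min-max principle turns (\ref{final}) into (ii), with $\lambda_0(K)=E$. Appendix \ref{appA} extends (ii) to arbitrary $\mathcal H_i$. Finally $\lambda_1(H^0)\ge1$, so $\lambda_1(K)-\lambda_0(K)\ge1-500\,\eps>0$. Thus $\lambda_0(K)$ is a simple isolated eigenvalue, and (i) follows.
\end{proof}

\section{Some Technical Lemmas}\label{tech}

The first two lemmas are versions of standard estimates. They keep track of the dependence on the site.

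\begin{lem}\label{comm}
If $W$ is a potential and $S$ a generator, then $[W,S]$ is the sum of a potential with
\[
\rho_{\mu/2}\le\frac2\mu\Big(\|\rho_\mu(S)\|_\infty\,\rho_\mu(W)+\|\rho_\mu(W)\|_\infty\,\rho_\mu(S)\Big).
\]
\end{lem}

\begin{proof}
For $Y\sim Z$, assign $[W_Y,S_Z]$ to $Y\cup Z$. By Lemma \ref{basic}, the pairs with $j\in Y$ contribute to $\rho_{\mu/2}(j)$ at most
\[
2\sum_{Y\ni j}e^{\mu|Y|/2}\|W_Y\|_Y\,|Y|\,\|\rho_\mu(S)\|_\infty\le\frac2\mu\|\rho_\mu(S)\|_\infty\,\rho_\mu(W)(j).
\]
The pairs with $j\in Z$ give the other term.
\end{proof}

\begin{lem}\label{conj}
Let $S$ be a generator with $\rho_\mu(S)\le\kappa$, and put $\sM=2\Gamma_\mu(S)$. Let $\nu>0$ satisfy $\nu+2\kappa\le\mu/2$, and let $s\in[0,1]$. If $A$ is supported in $Y_0$, then $e^{-sS}Ae^{sS}=\sum_YA_Y(s)$, where $A_Y(s)$ is supported in $Y$ and, for every vector $p\ge0$,
\begin{equation}\label{lie}
\sum_Yp(Y)\,e^{\nu|Y|}\|A_Y(s)\|_Y\le(e^{\sM}p)(Y_0)\,e^{(\nu+2\kappa)|Y_0|}\|A\|_{Y_0}.
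\end{equation}
The same bound holds with the norms $|\cdot|_Y$ on both sides. The terms $A_Y(s)$ are linear in $A$, continuous in $s$, and (anti-)self-adjoint if $A$ is.

In particular, for a potential $W$, the operator $e^{-sS}We^{sS}$ is the sum of a potential with $\rho_\nu\le e^{\sM}\rho_{\mu/2}(W)$.
\end{lem}

\begin{proof}
Define $A_Y(t)$ by the linear system
\[
\frac{d}{dt}A_{Y'}=\sum_{Y\sim Z,\ Y\cup Z=Y'}[A_Y,S_Z],\qquad A_Y(0)=\one_{Y=Y_0}\,A .
\]
The sum of the $A_Y(t)$ is $e^{-tS}Ae^{tS}$. For $0\le t\le s$ put
\[
p_t=e^{(s-t)\sM}p,\qquad\nu_t=\nu+2\kappa(s-t),\qquad g_t(Y)=p_t(Y)\,e^{\nu_t|Y|}.
\]
Since $\nu_t\le\mu/2$, we have $g_t(Y\cup Z)\le(p_t(Y)+p_t(Z))\,e^{\nu_t|Y|}e^{\mu|Z|/2}$. Using $\sum_{Z\sim Y}\le\sum_{i\in Y}\sum_{Z\ni i}$, we get
\[
2\sum_{Z\sim Y}|S_Z|_Z\,g_t(Y\cup Z)\le\big(2\kappa|Y|\,p_t(Y)+(\sM p_t)(Y)\big)e^{\nu_t|Y|}=-\partial_tg_t(Y).
\]
By Lemma \ref{basic}, the Lipschitz function $\sum_Yg_t(Y)\|A_Y(t)\|_Y$ is therefore nonincreasing in $t$. Comparing $t=s$ with $t=0$ proves (\ref{lie}). The argument for $|\cdot|_Y$ is identical. For the last claim, let $p$ be the indicator of a site, sum over $Y_0$, and use the symmetry of $\sM$.
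\end{proof}

Lemma \ref{comm} loses a factor $1/\mu$. The next lemma avoids this loss for block-diagonal potentials. Its proof resembles the estimate (\ref{Dbound}), applied to a random subfamily of terms.

\begin{lem}\label{matching}
Let $D$ be a potential with $D_X=P^{(+)}_XD_XP^{(+)}_X$ for all $X$, and let $\gamma>0$ satisfy $\|\Gamma_\mu(D)\|_\infty\le\gamma$. For every generator $S$, the operator $[D,S]$ is the sum of a potential with
\[
\rho_{\mu/2}\le\big(16\gamma+8\,\Gamma_\mu(D)\big)\,\rho_\mu(S).
\]
\end{lem}

\begin{proof}
Put $\nu=\mu/2$ and $q_X=\|D_X\|_X/(2\gamma)$, and ignore the sets with $q_X=0$. The hypothesis says that
\begin{equation}\label{q}
\sum_{X\ni i}|X|\,e^{\nu|X|}q_X\le\tfrac12\qquad(i\in\Lambda).
\end{equation}
List the sets in order of nonincreasing size, and \emph{mark} each $X$ independently with probability $q_X$. Then \emph{keep} a marked set if it meets no earlier marked set. The kept sets are pairwise disjoint. By (\ref{q}),
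\[
\sum_{X'\sim X,\ |X'|\ge|X|}q_{X'}\le\sum_{i\in X}\sum_{X'\ni i}\frac{|X'|}{|X|}\,q_{X'}\le\frac12 .
\]
Hence $X$ is kept with probability $\pi_X\ge q_X/2$.

For each $Z$ define a random operator and a random set,
\[
\widehat D_Z=\sum_{X\text{ kept},\ X\sim Z}\frac{D_X}{\pi_X},\qquad
\widehat Z=Z\cup\bigcup_{X\text{ marked},\ X\sim Z}X .
\]
Then $[D,S_Z]=\EE[\widehat D_Z,S_Z]$. By (\ref{rel}), $\pm D_X/\pi_X\le8\gamma H^0_X$. Since the kept sets are disjoint, $\pm\widehat D_Z\le8\gamma H^0_{\widehat Z}$. Lemma \ref{basic} now gives
\begin{equation}\label{sample}
\|[\widehat D_Z,S_Z]\|_{\widehat Z}\le16\,\gamma\,|S_Z|_Z .
\end{equation}
We assign to $Y$ the self-adjoint operator $\sum_Z\EE\big(\one_{\widehat Z=Y}[\widehat D_Z,S_Z]\big)$.

It remains to control $\widehat Z$. By (\ref{q}) and $e^x-1\le xe^x$,
\[
\prod_{X\sim Z}\big(1+q_X(e^{\nu|X|}-1)\big)\le e^{\nu|Z|/2}.
\]
A site $j$ lies in $\widehat Z$ only if it lies in $Z$ or in a marked set that meets $Z$. The marks are independent, so
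\[
\EE\big(\one_{j\in\widehat Z}\,e^{\nu|\widehat Z|}\big)\le e^{3\nu|Z|/2}\Big(\one_{j\in Z}+\sum_{X\sim Z,\ X\ni j}q_Xe^{\nu|X|}\Big)
\le e^{\mu|Z|}\Big(\one_{j\in Z}+\frac1{2\gamma}\sum_{i\in Z}\Gamma_\mu(D)_{ji}\Big).
\]
Multiply by the right side of (\ref{sample}) and sum over $Z$.
\end{proof}

The last lemma is the source of the exponent $3$. An interaction on $k$ sites is spread over about $k^2$ sites. This dictates the choice $\mu_n=4^{-n}$, and it multiplies the strength per site by $k$.

\begin{lem}\label{dress}
Let $n\ge1$ and $\eta\le10^{-3}$. Let $\Gamma\ge0$ be a symmetric matrix with $\|\Gamma\|_\infty\le\eta$, and put $\sG=\sum_{l\ge0}(4\Gamma)^l$. Suppose that the generators $S^0,\dots,S^{n-1}$ satisfy
\[
\rho_{\mu_m}(S^m)\le2\eta\mu_m,\qquad\sum_{m<n}\Gamma_{\mu_m}(S^m)\le2\Gamma .
\]
Then, with $U_n=e^{S^0}\cdots e^{S^{n-1}}$, the operator $U_n^*V^nU_n$ is the sum of a potential with
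\[
\rho_{\mu_n}\le7\,(1+30\cdot2^n\,\Gamma\sG)\,v_n .
\]
\end{lem}

\begin{proof}
Write $k=2^n$, $\tau=1/k$ and $\mu=\mu_n=\tau^2$. The matrix $\sC=2\Gamma\sG$ is symmetric, and $b:=\|\sC\|_\infty\le0.0021$. Fix $X\in\mathcal X_n$, so that $|X|\le k$.

\smallskip\noindent
\emph{Step 1: removing the generators that do not meet $X$.}
For $s\in[m,m+1)$ let $S(s)=S^m$, and let $S^\circ(s)$ be the sum of the terms of $S^m$ that are assigned to sets disjoint from $X$. Define $U(s)$ and $U^\circ(s)$ on $[0,n]$ by
\[
U'=US,\qquad (U^\circ)'=U^\circ S^\circ,\qquad U(0)=U^\circ(0)=1 .
\]
Thus $U(n)=U_n$. Put
\[
Q(s)=U^\circ(s)^*U^\circ(n),\qquad F(s)=U^\circ(n)^*U(s)Q(s).
\]
Then $F(0)=1$ and
\begin{equation}\label{F}
F'=F\widetilde S,\qquad\widetilde S(s):=Q(s)^*\big(S(s)-S^\circ(s)\big)Q(s).
\end{equation}
We have $U_n=U^\circ(n)F(n)$, and $U^\circ(n)$ commutes with $V_X$. Hence
\begin{equation}\label{inter}
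U_n^*V_XU_n=F(n)^*V_XF(n).
\end{equation}

\noindent
\emph{Step 2: the size of $\widetilde S$.}
For $s\in[m,m+1)$,
\[
Q(s)=e^{(m+1-s)S^\circ(m)}\,e^{S^\circ(m+1)}\cdots e^{S^\circ(n-1)} .
\]
Start from a term $S^m_Z$ with $Z\sim X$. Apply Lemma \ref{conj}, in the norms $|\cdot|_Y$, successively for $l=m,\dots,n-1$, with parameters
\[
\mu_l,\qquad\kappa_l=2\eta\mu_l,\qquad\nu_l=\mu_n+2\sum_{l<l'<n}\kappa_{l'} .
\]
These are admissible, because $\nu_l+2\kappa_l\le(\frac14+\frac{16}3\eta)\mu_l\le\mu_l/2$. The matrices $\sM_l$ of that lemma satisfy $\sum_l\sM_l\le4\Gamma$, so $e^{\sM_m}\cdots e^{\sM_{n-1}}\le\sG$. We obtain a generator $(\widetilde S_Y(s))$, with sum $\widetilde S(s)$, such that
\[
\sum_Yp(Y)\,e^{\mu|Y|}|\widetilde S_Y(s)|_Y\le\sum_{Z\sim X}(\sG p)(Z)\,e^{\mu_m|Z|/2}|S^m_Z|_Z\le\big(\Gamma_{\mu_m}(S^m)\,\sG p\big)(X).
\]
Let $c_Y=\int_0^n|\widetilde S_Y(s)|_Y\,ds$. Integrate over $s$, and take for $p$ first the indicator of a site $j$ and then the constant vector $1$. This gives
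\begin{equation}\label{c}
\sum_{Y\ni j}e^{\mu|Y|}c_Y\le\sum_{i\in X}\sC_{ij}\le b,\qquad\sum_Y|Y|\,e^{\mu|Y|}c_Y\le kb .
\end{equation}

\noindent
\emph{Step 3: a random product.}
Let $\omega$ be a Poisson process of points $(s,Y)$, $0\le s<n$, with intensity $k\,|\widetilde S_Y(s)|_Y\,ds$. List its points $(s_l,Y_l)$, $1\le l\le N$, by increasing time, and put
\[
F_\omega=(1+\tau\widehat S_1)\cdots(1+\tau\widehat S_N),\qquad
\widehat S_l=\frac{\widetilde S_{Y_l}(s_l)}{|\widetilde S_{Y_l}(s_l)|_{Y_l}} .
\]
Since $k\tau=1$, the expectation of the product over the points with $s_l\le s$ solves the differential equation (\ref{F}). Hence $\EE F_\omega=F(n)$. If $\omega'$ is an independent copy of $\omega$, then (\ref{inter}) becomes
\[
U_n^*V_XU_n=\EE\big(F_{\omega'}^*V_XF_\omega\big).
\]
The operator in parentheses is supported in the union $\widehat X$ of $X$ and all sets occurring in $\omega\cup\omega'$. We assign to $Y$ the operator
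\[
W^X_Y=\EE\big(\one_{\widehat X=Y}\,F_{\omega'}^*V_XF_\omega\big).
\]
It is self-adjoint, by the symmetry between $\omega$ and $\omega'$.

\smallskip\noindent
\emph{Step 4: the norm of one sample.}
Each $\widehat S_l$ is anti-self-adjoint and has norm at most one. Therefore
\[
\|1+\tau\widehat S_l\|\le(1+\tau^2)^{1/2}.
\]
That the excess is of second order in $\tau$ is the point of the construction.

If $i\notin Y_l$, then $H_i$ commutes with $\widehat S_l$. If $i\in Y_l$, then $\|H_i^{1/2}\widehat S_l\|\le|\widehat S_l|_{Y_l}=1$. Let $N_i$ be the number of points with $i\in Y_l$. By induction on the number of factors,
\[
\|F_\omega\phi\|\le(1+\tau^2)^{N/2}\|\phi\|,\qquad
\|H_i^{1/2}F_\omega\phi\|\le(1+\tau^2)^{N/2}\big(\|H_i^{1/2}\phi\|+\tau N_i\|\phi\|\big).
\]
Square these bounds, average over $i\in X$, and use $1+x^2\le e^x$ for $x\ge0$. The result is
\[
\Big\langle F_\omega\phi,\Big(1+\frac{H^0_X}{|X|}\Big)F_\omega\phi\Big\rangle\le2\,e^{\tau^2N}\,\frac1{|X|}\sum_{i\in X}e^{\tau N_i}\,\|T_X\phi\|^2 .
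\]
The right side only increases if $N$ and $N_i$ are counted in $\omega\cup\omega'$. Use this for both $F_\omega$ and $F_{\omega'}$, together with (\ref{form}) and $\mu|X|\le1$. We find
\begin{equation}\label{one}
e^{\mu|\widehat X|}\,\|F_{\omega'}^*V_XF_\omega\|_{\widehat X}\le\frac{2e\,a_X}{|X|}\sum_{i\in X}\Pi_i,
\end{equation}
where
\[
\Pi_i=\prod_{(s,Y)\in\omega\cup\omega'}f_i(Y),\qquad f_i(Y)=\exp\big(\tau^2+\tau\one_{i\in Y}+\tau^2|Y|\big).
\]

\noindent
\emph{Step 5: averaging.}
The numbers of points of $\omega\cup\omega'$ that carry the various sets $Y$ are independent Poisson variables with means $2kc_Y$. Moreover
\[
f_i(Y)\le e^2e^{\mu|Y|},\qquad f_i(Y)-1\le f_i(Y)\log f_i(Y)\le e^2e^{\mu|Y|}\big(2\tau^2|Y|+\tau\one_{i\in Y}\big).
\]
By (\ref{c}), then,
\[
\EE\,\Pi_i=\exp\Big(2k\sum_Yc_Y\big(f_i(Y)-1\big)\Big)\le\exp(6e^2b)\le1.1 .
\]
Bound $\one_{j\in\widehat X}$ by $\one_{j\in X}$ plus the number of points whose set contains $j$. A Poisson variable $\xi$ satisfies $\EE(\xi f^\xi)=f\,\EE(\xi)\,\EE(f^\xi)$. With (\ref{c}) this gives
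\[
\EE\big(\one_{j\in\widehat X}\Pi_i\big)\le\Big(\one_{j\in X}+2k\sum_{Y\ni j}c_Yf_i(Y)\Big)\EE\,\Pi_i\le1.1\,\Big(\one_{j\in X}+15k\sum_{l\in X}\sC_{lj}\Big).
\]
Inserting this in (\ref{one}), we obtain
\[
\rho_\mu(W^X)(j)\le7\,a_X\Big(\one_{j\in X}+15k\sum_{l\in X}\sC_{lj}\Big).
\]
Summing over $X\in\mathcal X_n$ yields $7(v_n+15k\,\sC v_n)(j)$, which is the claim.
\end{proof}

\appendix
\section{Reduction to finite dimensions}\label{appA}

For each $i$ choose an increasing sequence of finite-dimensional subspaces $\mathcal H_i^{(l)}\subseteq D(H_i^{1/2})$ that contain $\Omega_i$ and whose union is a form core for $H_i$. Restrict the forms of $H_i$ and $V_X$ to these subspaces and to their tensor products. The restricted system satisfies (\ref{gap}) and (\ref{form}) with the same numbers $a_X$. Statement (ii) therefore holds for it.

The union of the spaces $\bigotimes_i\mathcal H_i^{(l)}$ is a form core for $H^0$. It is also a form core for $K$, because the two form norms are equivalent. For each fixed $m$, the $m$-th min-max values of the restricted forms thus converge to $\lambda_m(H^0)$ and $\lambda_m(K)$. Hence (ii) passes to the limit.

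\section{Proof of Proposition \ref{limits}}\label{appB}

In all three examples the sites are qubits, with $H_i=\frac12(1-\sigma^z_i)$.

\smallskip\noindent
(a) Take $n$ sites and $V_{\{i\}}=z\sigma^x_i$, with $z>0$ small. The operator $H_i+z\sigma^x_i$ has a ground state $\psi$ and an excited state $\psi^\perp$, separated in energy by $g=(1+4z^2)^{1/2}$. Put $q=\langle\psi,H_i\psi\rangle>0$ and
\[
\Phi=\psi^\perp\otimes\psi^{\otimes(n-1)},\qquad V_\Lambda=-g\,|\Phi\rangle\langle\Phi| .
\]
Then both $\Phi$ and $\psi^{\otimes n}$ are ground states of $K$. If $\xi$ is binomial with parameters $n-1$ and $q$, then
\[
\|V_\Lambda\|_\Lambda=g\,\langle\Phi,(H^0+1)^{-1}\Phi\rangle\le g\,\EE\frac1{1+\xi}\le\frac g{nq}.
\]
The weighted sum is therefore at most $w(1)z+g\,w(n)/(nq)$. Choose first $z$ small and then $n$ large.

\smallskip\noindent
(b) On a cube of side $L$ in $\mathbb Z^d$, take $V_{\{i,j\}}=-(\sigma^+_i\sigma^-_j+\sigma^-_i\sigma^+_j)$ for nearest neighbours. Its weighted norm is $\frac12$. For every coupling $t$, the vector $\Omega_\Lambda$ is an eigenvector with eigenvalue $0$. The lowest energy of a state with one excited site is $1-2dt\cos\frac\pi{L+1}$ for $t\ge0$. The lowest eigenvalue on $\Omega_\Lambda^\perp$ equals $1$ at $t=0$ and is continuous in $t$. It therefore vanishes for some $t\le(2d\cos\frac\pi{L+1})^{-1}$, and there the ground state is degenerate. Let $L\to\infty$.

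\smallskip\noindent
(c) We may assume $r\le\frac14$. An analytic continuation $E(z,\zeta)$ would be a root of the characteristic polynomial, so $|E|\le2n$. Cauchy's estimate would give $|\partial_\zeta E(z,0)|\le2n/r$ for $|z|<r$. For small real $z$, first-order perturbation theory gives
\[
\partial_\zeta E(z,0)=n^{-\beta}\langle\psi,\sigma^z\psi\rangle^n=n^{-\beta}(1+4z^2)^{-n/2}.
\]
This identity would extend to $|z|<r$. At $z=ir/2$ its right side grows exponentially in $n$, a contradiction. \hfill$\Box$

\end{document}
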